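\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\vth}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mU}{\mathbb U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{{\bf A}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bfq}{{\bf q}}
\newcommand{\bfp}{{\bf p}}
\newcommand{\im}{{\rm Im}\,}

\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Elliptic Ruijsenaars and Toda chains:}

\vspace{3mm}

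{\Large\bf Liouville integrability, general solution}

\vspace{3mm}

{\Large\bf and completeness of integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Murinov and Zotov identified the elliptic Ruijsenaars-Toda and elliptic Toda chains with the ${\rm GL}_2$ Ruijsenaars chain and derived an $r$-matrix structure, which implies that the spectral invariants are in involution. We prove that the ${\rm GL}_N$ chain on $n\geq2$ sites is completely integrable and solve it, for every $N$ and all couplings $\eta_1,\dots,\eta_n$, including the Toda point $\eta_a=0$. For fixed non-resonant coordinates, the $n(N-1)$ integrals define a finite surjective map of the torus of momenta. Generic level sets are identified birationally with Prym varieties. We construct action-angle variables and express the general solution through Riemann theta functions. We also show that the integrals generate a maximal Poisson commutative algebra, and that the corresponding difference operators generate a maximal commutative algebra over $\mC[[\hbar]]$.
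\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Krichever's elliptic Toda chain \cite{Kr} is the periodic system of $n$ particles with the Hamiltonian
\begin{equation}\label{HT}
H^{\rm eToda}=\sum_{a=1}^n\log\sinh\frac{\bfp_a}{2c}
-\frac12\sum_{a=1}^n\log\Big(\wp(\bfq_{a-1}-\bfq_a)-\wp(\bfq_{a-1}+\bfq_a)\Big).
\end{equation}
It has a deformation with parameters $\eta_1,\dots,\eta_n$, the elliptic Ruijsenaars-Toda chain of Adler, Shabat and Suris \cite{ASh,AS}. D.~Murinov and A.~Zotov \cite{MZ} showed that both models are the $N=2$ case of the ${\rm GL}_N$ Ruijsenaars chain \cite{ZZ}, taken in the center of mass frame at each site:
\begin{equation}\label{H}
H=c\sum_{a=1}^n\log\sum_{j=1}^N b_j^a\,,\qquad
b_j^a=\frac{\prod_{l=1}^N\vth(q_j^a-q_l^{a-1}-\eta_a)}{\prod_{l\neq j}\vth(q_j^a-q_l^a)}\,e^{p_j^a/c}\,,\qquad
\sum_jq_j^a=\sum_jp_j^a=0 .
\end{equation}
Building on \cite{MZ1}, they derived the classical $r$-matrix structure and the gauge equivalence with the XYZ chain. An open version of (\ref{HT}) was then constructed in \cite{Zo}.

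The $r$-matrix structure shows that the spectral invariants of the monodromy matrix Poisson commute. It does not show how many of them are independent, whether the family can be enlarged, or what the trajectories are.

{\bf Purpose of the paper.} We answer these three questions for all $N\geq2$, $n\geq2$ and all $\eta_a\in\mC$. The chain has $d=n(N-1)$ degrees of freedom, and its spectral curve has $d$ non-constant coefficients, given by (\ref{Pk}).

Our first result is a strong form of Liouville integrability (Theorem \ref{thfin}). If the coordinates satisfy no integer linear relation with the periods and the $\eta_a$, the map from the variables $e^{p^a_j/c}$ to the $d$ integrals is finite and onto. Thus the integrals are independent, and every set of their values occurs.

Our second result is the solution of the model (Theorems \ref{thprym}--\ref{thsol}). The generic spectral curve is smooth of genus $d+1$. Whenever it is smooth, the level set is birational to a Prym variety, and the coordinates at site $a$ are the $N$ roots $\lambda$ of an equation
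$$
\Theta\big(Z+tV+U_a+\lambda W\big)=0
$$
with explicit vectors $V,U_a,W$. We also construct separated variables and action-angle variables.

Finally, we prove completeness (Theorem \ref{thmax}). A gauge invariant Laurent polynomial in $e^{p^a_j/c}$ with meromorphic coefficients which commutes with the $d$ integrals is a polynomial in them. The same holds for the quantum chain over $\mC[[\hbar]]$. The quantum integrals are algebraically independent for every numerical value of $\hbar$ (Theorem \ref{thq}).

{\bf Earlier results.} Action-angle variables and theta-function solutions were known for $N=2$, $\eta_a=0$ \cite{Kr} and for one site \cite{KZ}. For the periodic XYZ chain with $N=2$ see \cite{Sk1}. Zabrodin and Zotov \cite{ZZ} showed that poles of elliptic families of solutions to the 2D Toda equation move according to (\ref{H}) with equal $\eta_a$. Theorem \ref{thsol} goes in the opposite direction: it starts from arbitrary generic initial data of the chain.

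The closest general theory is that of Hurtubise and Markman \cite{HM}, who describe symplectic leaves of the Sklyanin bracket by curves in a ruled surface and find Darboux coordinates on them. We use their geometric picture. Their phase space consists of monodromy matrices. To solve the chain one must also know which monodromy matrices are products of its Lax matrices, and in how many ways. Here all $n$ poles coincide, and at the Toda point they also coincide with all zeros of the determinant. Theorems \ref{thfin} and \ref{thprym} supply this step. The method of separation of variables is due to Sklyanin \cite{Sk2}; see also \cite{Sc,KNS}.

Commutativity of the quantum transfer matrices is known in substance from \cite{Has,FV,MY,Ya}, and exchange relations for closely related quiver $L$-operators appear in \cite{AH}. We do not claim it as new. Section \ref{secq} contains a direct proof, because we need the operators in a specific normalization and the $r$-matrix structure for arbitrary $\eta_a$.

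\section{Elliptic ${\rm GL}_N$ Ruijsenaars chain}

\subsection{Description of the model}

Let $\Lambda=\mZ+\tau\mZ$ and $E=\mC/\Lambda$. The special functions are defined in the Appendix. Sites are numbered modulo $n$. We put
$$
\ve_0=0,\qquad \ve_a=\eta_1+\dots+\eta_a,\qquad \eta=\ve_n,\qquad u_j^a=e^{p_j^a/c}.
$$
The phase space $X$ consists of the points $(q,u)$ with
$$
\sum_jq_j^a=0,\qquad \prod_ju_j^a=1,\qquad q_i^a-q_j^a\notin\Lambda\quad(i\neq j).
$$
The variables $u$ run over an algebraic torus $\mU$ of dimension $d$. The non-zero brackets are $\{p_i^a,q_j^a\}=\delta_{ij}-1/N$, and $\dot f=\{H,f\}$.

For $x,y\in\mC^N$ and subsets $I,J\subset\{1,\dots,N\}$ of equal size define
\begin{equation}\label{A}
A_{IJ}(z;x,y)=\vth(z+x_I-y_J)\prod_{j\in J}
\frac{\prod_{l\notin I}\vth(y_j-x_l)}{\prod_{l\notin J}\vth(y_j-y_l)}\,,\qquad x_I=\sum_{i\in I}x_i .
\end{equation}
Subsets of size $k$ give a matrix $A^{(k)}$, and we write $A=A^{(1)}$. The Lax and monodromy matrices are
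\begin{equation}\label{L}
L^a(z)=\frac{1}{\vth(z)}\,A(z;q^{a-1}+\eta_a,q^a)\,u^a,\qquad T(z)=L^1(z)\cdots L^n(z).
\end{equation}
Here $u^a={\rm diag}(u_j^a)$, and $\eta_a$ is added to every component of $q^{a-1}$. Equivalently,
\begin{equation}\label{Lphi}
L^a_{ij}(z)=-\frac{1}{\vth'(0)}\,\phi(z,q_i^{a-1}-q_j^a+\eta_a)\,b_j^a .
\end{equation}
This is the Lax matrix of \cite{MZ} multiplied by $\vth(\eta_a)/\vth'(0)$, so that $\eta_a=0$ is allowed. All rows of its residue at $z=0$ are equal.

\subsection{Integrals of motion}

Let $\Delta_I(x)=\prod_{i<i'}\vth(x_i-x_{i'})$, where $i,i'\in I$. The Frobenius formula (\ref{frob}) gives, for $|I|=|J|=k$,
\begin{equation}\label{minor}
\det\big(A_{ij}\big)_{i\in I,\,j\in J}=\vth(z)^{k-1}\,\frac{\Delta_I(x)}{\Delta_J(y)}\,A_{IJ}\,.
\end{equation}
Hence every minor of $L^a$ has at most a simple pole at $z=0$, and $\det L^a$ equals $\vth(z+N\eta_a)/\vth(z)$ times a non-zero factor independent of $z$. In the trace of $\bigwedge^kT$ the factors $\Delta$ cancel, and we obtain
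\begin{equation}\label{F}
F(z,w)=\vth(z)^n\det\big(w-T(z)\big)=\sum_{k=0}^N(-1)^kP_k(z)\,w^{N-k},
\end{equation}
\begin{equation}\label{Pk}
P_k(z)=\sum_{|I_1|=\dots=|I_n|=k}\ \prod_{a=1}^nA_{I_{a-1}I_a}(z;q^{a-1}+\eta_a,q^a)\ \prod_{a=1}^n\prod_{j\in I_a}u_j^a\,,\qquad I_0=I_n .
\end{equation}
The functions $P_0=\vth(z)^n$ and $P_N=\prod_a\vth(z+N\eta_a)$ are constant on $X$. The others define a map
$$
P=(P_1,\dots,P_{N-1}):\ X\to B=\bigoplus_{k=1}^{N-1}\cV_n(-k\eta)\cong\mC^d ,
$$
where $\cV_n(\sigma)$ is the $n$-dimensional space of theta functions defined in the Appendix. By \emph{the integrals} we mean the $d$ components of $P$ in bases of these spaces. Since $P_1(0)=(-1)^n\prod_a\sum_jb_j^a$, we have $H=c\log P_1(0)$ up to a constant.

The gauge transformation of \cite{ZZ,MZ} conjugates $T(z)$, up to a constant factor, to the monodromy matrix of the ${\rm GL}_N$ XYZ chain with spins of rank one. All results below therefore apply to that chain in the variables $(q,u)$.

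\subsection{Discrete gauge group}

Let $\cG$ be the group generated by the following canonical transformations of $X$:
\begin{itemize}
\item permutations of the pairs $(q_j^a,u_j^a)$ at one site;
\item shifts $q^a\to q^a+\alpha+\tau\beta$, $u_j^a\to e^{-2\pi\imath N\eta_a\beta_j}u_j^a$, where $\alpha,\beta\in\mZ^N$ have zero sums;
\item rescalings $u^a\to\zeta_au^a$ with $\zeta_a^N=1$ and $\prod_a\zeta_a=1$.
\end{itemize}
They act on the Lax matrices by gauge transformations. For permutations and rescalings this is clear. For a shift, (\ref{qp}) and (\ref{Lphi}) give $L^a\to L^aG$ and $L^{a+1}\to G^{-1}L^{a+1}$ with
$$
G=e^{\pi\imath\tau(\beta,\beta)+2\pi\imath(\beta,q^a)}\,{\rm diag}\big(e^{2\pi\imath\beta_jz}\big).
$$
In particular, $P$ is $\cG$-invariant.

\section{Quantum and classical $R$-matrix structure}\label{secq}

Let $e_1,\dots,e_N$ be the standard basis of $\mC^N$, and let $\hat u_j^a$ be the shift operator $q^a\to q^a+\hbar(e_j-\frac1N\sum_le_l)$. Define $\hat P_k(z)$ by (\ref{Pk}) with $u$ replaced by $\hat u$, all shifts standing on the right.

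\subsection{Exchange relation and fusion}

A multi-index $\bi=(i_1,\dots,i_m)$ labels a basis vector $|\bi\rangle$ of $(\mC^N)^{\otimes m}$ of weight $e_\bi=\sum_se_{i_s}$. Similarly $e_I=\sum_{i\in I}e_i$. Put $x^{\bi,s}=x+\hbar(e_{i_1}+\dots+e_{i_{s-1}})$ and
$$
\bA(z_1,\dots,z_m;x,y)_{\bi\bj}=\prod_{s=1}^mA_{i_sj_s}(z_s;x^{\bi,s},y^{\bj,s}).
$$
Let $R(z;y)$ be Felder's matrix \cite{Fe} composed with the permutation. Its non-zero entries are, for $i\neq m$ and $y_{im}=y_i-y_m$,
\begin{equation}\label{R}
R_{mm,mm}=\vth(z+\hbar),\qquad
R_{mi,im}=\frac{\vth(z)\vth(y_{im}-\hbar)}{\vth(y_{im})},\qquad
R_{mi,mi}=\frac{\vth(\hbar)\vth(z+y_{im})}{\vth(y_{im})}.
\end{equation}
It preserves weights, and (\ref{wp}) gives
\begin{equation}\label{unit}
R(z;y)R(-z;y)=\vth(\hbar+z)\vth(\hbar-z).
\end{equation}
By (\ref{A}), the entry $A_{ij}(z;y+\hbar e_m,y)$ vanishes unless $j\in\{i,m\}$, and in that case
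\begin{equation}\label{RA}
A_{ij}(z;y+\hbar e_m,y)=R_{mi,jj'}(z;y),\qquad e_j+e_{j'}=e_m+e_i .
\end{equation}
Write $|x|=\sum_ix_i$. The numerator of $A_{ij}$ is the value at $v=y_j$ of
$$
f_i(v;z,x)=\vth(z+x_i-v)\prod_{l\neq i}\vth(v-x_l)\ \in\ \cV_N(z+|x|).
$$

\begin{predl}\label{prRLL}
For all $x,y$,
\begin{equation}\label{RLL}
R(z-z';x)\,\bA(z,z';x,y)=\bA(z',z;x,y)\,R(z-z';y).
\end{equation}
\end{predl}

\begin{proof}
Put $\Psi^{z,z'}_{jj'}(v_1,v_2)=f_j(v_1;z,x)f_{j'}(v_2;z',x+\hbar e_j)$. Then
$$
\bA(z,z';x,y)_{jj',kk'}=\Psi^{z,z'}_{jj'}(v_1,v_2)/D_{kk'}(y),\qquad v_1=y_k,\quad v_2=y_{k'}+\hbar\delta_{kk'},
$$
and for $k\neq k'$ the denominators satisfy $D_{kk'}/D_{k'k}=-\vth(v_2-v_1-\hbar)/\vth(v_1-v_2-\hbar)$. By (\ref{R}), the entry $(mi,kk')$ of the right side of (\ref{RLL}) is $\Phi(v_1,v_2)/D_{kk'}$, both for $k\neq k'$ and for $k=k'$, where
$$
\Phi=\frac{\vth(\hbar)\vth(z-z'+v_2-v_1)\Psi^{z',z}_{mi}(v_1,v_2)
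+\vth(z-z')\vth(v_2-v_1-\hbar)\Psi^{z',z}_{mi}(v_2,v_1)}{\vth(v_2-v_1)}\,.
$$
(This is the operator of Shibukawa and Ueno \cite{SU}.) The numerator vanishes at $v_1=v_2$. Comparing multipliers, we find
$\Phi\in\cV_N(z+|x|)\otimes\cV_N(z'+\hbar+|x|)$.
The $N^2$ functions $\Psi^{z,z'}_{jj'}$ lie in this space. For generic $z,z',x$ they form a basis, because $\bA(z,z';x,x)=\vth(z)\vth(z')\cdot1$. So the right side of (\ref{RLL}) equals $C\,\bA(z,z';x,y)$ with a matrix $C$ independent of $y$. Setting $y=x$ gives $C=R(z-z';x)$.
\end{proof}

For a subset $I$ of size $k$ put
$$
\iota_k(x)|I\rangle=\sum_{\bi}c_\bi(x)|\bi\rangle,\qquad c_\bi(x)=\prod_{s<t}\vth(x_{i_t}-x_{i_s}-\hbar),
$$
where $\bi$ runs over the orderings of $I$. The map $\iota_k(x)$ is injective for generic $x$.

\begin{predl}\label{prfus}
Let $\bz=(z,z-\hbar,\dots,z-(k-1)\hbar)$ and $\kappa_k(z)=\prod_{s=1}^{k-1}\vth(z-s\hbar)$. Then
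\begin{equation}\label{fus}
\bA(\bz;x,y)\,\iota_k(y)=\kappa_k(z)\,\iota_k(x)\,A^{(k)}(z;x,y).
\end{equation}
\end{predl}

\begin{proof}
Fix a row $\bi$ and let $I$ be the set of its entries. All the functions $F_s(v)=f_{i_s}(v;z_s,x^{\bi,s})$ lie in $\cV_N(z+|x|)$. The factor $c_\bj(y)$ cancels the $\hbar$-dependent denominators of $\bA_{\bi\bj}$. Hence the entry of the left side in the column $J=\{j_1,\dots,j_k\}$ is
$$
\frac{\det\big(F_s(y_{j_t})\big)}{\prod_{s<t}\vth(y_{j_s}-y_{j_t})\prod_{j\in J,\,l\notin J}\vth(y_j-y_l)}\,.
$$
The $F_s$ vanish at $x_l$ for $l\notin I$, so they lie in a subspace of dimension $|I|$. If $|I|<k$, the determinant is zero. If $|I|=k$, then by (\ref{vand})
$$
\det\big(F_s(v_t)\big)=C\,\vth\Big(z+x_I-\sum_tv_t\Big)\prod_{s<t}\vth(v_s-v_t)\prod_t\prod_{l\notin I}\vth(v_t-x_l).
$$
At $v_t=x_{i_t}$ the matrix is triangular, since $F_s(x_{i_t})=0$ for $t>s$. The product of its diagonal entries gives $C=\kappa_k(z)c_\bi(x)$, which proves (\ref{fus}).
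\end{proof}

\subsection{Commuting difference operators}

\begin{theor}\label{thq}
For all $\hbar$ and $\eta_a$ one has $[\hat P_k(z),\hat P_l(z')]=0$. The $d$ components of $\hat P_1,\dots,\hat P_{N-1}$ are algebraically independent.
\end{theor}

\begin{proof}
\emph{Commutativity.} We may take $z,z'$ and the coordinates generic. Let $\bz,\bz'$ be the strings of lengths $k,l$ starting at $z,z'$. Define
$$
\iota_{k,l}(x)|I,I'\rangle=\iota_k(x)|I\rangle\otimes\iota_l(x+\hbar e_I)|I'\rangle,
$$
$$
M^{k,l}(z,z';x,y)_{II',JJ'}=A_{IJ}(z;x,y)\,A_{I'J'}(z';x+\hbar e_I,y+\hbar e_J).
$$
By Proposition \ref{prfus},
\begin{equation}\label{fus2}
\bA(\bz,\bz';x,y)\,\iota_{k,l}(y)=\kappa_k(z)\kappa_l(z')\,\iota_{k,l}(x)\,M^{k,l}(z,z';x,y).
\end{equation}
Let $R_s$ denote $R$ acting in the factors $s,s+1$ with dynamical parameter $x^{\bi,s}$. Let $\bR(x)$ be the product of $kl$ such matrices which moves $\bz'$ through $\bz$. It is invertible and preserves weights. By (\ref{RLL}),
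$\bR(x)\bA(\bz,\bz';x,y)=\bA(\bz',\bz;x,y)\bR(y)$. We claim that
\begin{equation}\label{claim}
\bR(x)\,\im\iota_{k,l}(x)=\im\iota_{l,k}(x).
\end{equation}
The dimensions agree, so an inclusion is enough.

For $l=1$ we have $\bR=R_1(z_1-z')\cdots R_k(z_k-z')$. By (\ref{RA}), its entry $(m\,\bi,\ \bj\,m')$ equals $\bA(\bz-z';x+\hbar e_m,x)_{\bi\bj}$ when the two weights agree, and is zero otherwise. So (\ref{claim}) follows from (\ref{fus}). The case $k=1$ follows by inversion, using (\ref{unit}).

In general, $R_s$ and $R_t$ commute for $|s-t|>1$. Hence $\bR$ is a product of $l$ moves of one parameter through $\bz$, and also a product of $k$ moves of one parameter through $\bz'$. By the two special cases it maps
$$
\im\iota_k(x)\otimes(\mC^N)^{\otimes l}\ \to\ \bigoplus_\bj|\bj\rangle\otimes\im\iota_k(x+\hbar e_\bj),
$$
$$
\bigoplus_\bi|\bi\rangle\otimes\im\iota_l(x+\hbar e_\bi)\ \to\ \im\iota_l(x)\otimes(\mC^N)^{\otimes k}.
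$$
The two sources intersect in $\im\iota_{k,l}(x)$ and the two targets in $\im\iota_{l,k}(x)$. This proves (\ref{claim}).

By (\ref{fus2}) and (\ref{claim}), $M^{l,k}(z',z;x,y)=S(x)M^{k,l}(z,z';x,y)S(y)^{-1}$, where $S(x)$ preserves weights and depends only on the differences $x_i-x_j$. Now group the terms of $\hat P_k(z)\hat P_l(z')$ by the weights $\mu_a=e_{I_a}+e_{I'_a}$. Since (\ref{A}) is invariant under a common translation of $x$ and $y$, the coefficient of the corresponding shift is
$$
{\rm tr}\prod_{a=1}^n\Big(M^{k,l}(z,z';q^{a-1}+\eta_a,q^a)\,\Pi_{\mu_a}\Big),
$$
where $\Pi_\mu$ projects onto the weight $\mu$. In the same expression for $\hat P_l(z')\hat P_k(z)$ the matrices $S(q^a)$ cancel, so the coefficients agree.

\emph{Independence.} Choose $\rho_1>\dots>\rho_N$ with zero sum such that the numbers $\rho_1+\dots+\rho_k$, $k<N$, are linearly independent over $\mathbb Q$. Give $\hat u_j^a$ the degree $\rho_j$. The highest term of $\hat P_k(z)$ has all $I_a=\{1,\dots,k\}$ and equals
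$$
C_k(q)\prod_a\vth(z+\xi_k^a)\prod_a\prod_{j\leq k}\hat u_j^a,\qquad
\xi_k^a=k\eta_a+\sum_{j\leq k}(q_j^{a-1}-q_j^a),\qquad C_k\not\equiv0 .
$$
The shifts in these terms preserve all $\xi_k^a$. Let $G\neq0$ be a polynomial on $B$. Split it into parts homogeneous in each of $P_1,\dots,P_{N-1}$, and let $G_0$ be the part of highest degree. The highest coefficient of $G(\hat P)$ is a non-zero function of $q$ times the value of $G_0$ at $P_k=\prod_a\vth(z+\xi_k^a)$. The $\xi_k^a$ are constrained only by $\sum_a\xi_k^a=k\eta$, and every element of $\cV_n(-k\eta)$ is a multiple of such a product. So this value is not identically zero, and $G(\hat P)\neq0$.
\end{proof}

\subsection{Classical $r$-matrix structure}

The commutator of difference operators is $\hbar c\{\,,\}+O(\hbar^2)$, so $\{P_k(z),P_l(z')\}=0$. Let $\sigma$ be the permutation of the two tensor factors. Then $\sigma R(z;y)/\vth(z)=1+\hbar\, r(z;y)+O(\hbar^2)$, where
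$$
r(z;y)=\sum_{i\neq j}\phi(z,y_{ij})E_{ij}\otimes E_{ji}+E_1(z)\sum_iE_{ii}\otimes E_{ii}-\sum_{i\neq j}E_1(y_{ij})E_{ii}\otimes E_{jj}
$$
is the $r$-matrix of \cite{MZ}. It preserves weights, and its residue at $z=0$ is $\sigma$. Write
$$
r^a=r(z-z';q^a),\qquad \p_m^a=\{p_m^a,\cdot\,\},\qquad \langle Y,Y'\rangle=Y(z)\otimes Y'(z')-Y'(z)\otimes Y(z').
$$
The term of order $\hbar$ in (\ref{RLL}) gives
\begin{equation}\label{cl}
L_1^a(z)L_2^a(z')\,r^a-r^{a-1}L_1^a(z)L_2^a(z')
=\sum_m\Big(\langle E_{mm}L^a,\p_m^{a-1}L^a\rangle+\langle L^aE_{mm},\p_m^aL^a\rangle\Big).
\end{equation}
The terms with $1/N$ in the derivatives cancel by translation invariance of $A$. The sum of the last terms in (\ref{cl}) is $c\{L_1^a(z),L_2^a(z')\}$. Thus (\ref{cl}) is the one-site relation of \cite[Theorem 1]{MZ}, now for arbitrary $\eta_a$.

\begin{predl}
With $Y_m=(\p_m^nL^1)L^2\cdots L^n$,
\begin{equation}\label{TT}
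c\{T_1(z),T_2(z')\}=[T_1(z)T_2(z'),r^n]+\sum_m\big\langle[T,E_{mm}],Y_m\big\rangle .
\end{equation}
\end{predl}

\begin{proof}
Multiply (\ref{cl}) in both tensor factors by $L^1\cdots L^{a-1}$ on the left and by $L^{a+1}\cdots L^n$ on the right, and sum over $a$. The left side telescopes to $[T_1T_2,r^n]$. Compare the right side with
$$
c\{T_1,T_2\}=\sum_{a,m}\big\langle L^1\cdots L^aE_{mm}L^{a+1}\cdots L^n,\ \p_m^aT\big\rangle .
$$
All terms agree, except that the former contains $\langle E_{mm}T,Y_m\rangle$ where the latter contains $\langle TE_{mm},Y_m\rangle$.
\end{proof}

\section{Liouville integrability}\label{secfin}

Let $\Lambda_\eta=\Lambda+\mZ\eta_1+\dots+\mZ\eta_n$. Call $q$ \emph{non-resonant} if
\begin{equation}\label{res}
\sum_{a,j}m_j^aq_j^a\notin\Lambda_\eta
\end{equation}
for every non-zero integer array $m$ with $\sum_jm_j^a=0$ for all $a$. This excludes countably many hyperplanes. Taking $m^{a-1}=Ne_i-\sum_le_l$ and $m^a=\sum_le_l-Ne_j$, we see that a non-resonant $q$ satisfies
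\begin{equation}\label{transv}
q_i^{a-1}+\eta_a-q_j^a\notin\Lambda\qquad\hbox{for all }a,i,j .
\end{equation}

\begin{theor}\label{thfin}
For any $\eta_1,\dots,\eta_n$ and any non-resonant $q$, the map $P(q,\cdot):\mU\to B$ is finite and surjective. In particular, the $d$ integrals are functionally independent, and the chain is Liouville integrable.
\end{theor}

\begin{proof}
A proper morphism of affine varieties is finite. Since $\mU$ and $B$ are irreducible of the same dimension, a finite morphism between them is surjective and generically has invertible differential. So it suffices to prove properness.

Suppose it fails. By the valuative criterion there is a point $u$ of $\mU$ over $\mC((s))$ such that all integrals lie in $\mC[[s]]$, while the array $m_j^a={\rm ord}_s\,u_j^a$ is non-zero. Note that $\sum_jm_j^a=0$. We shall compute an index of the monodromy matrix in two ways.

Let $E'$ be $E$ without the points $0$, $-\eta_a$, $-N\eta_a$, and let $O$ be its ring of regular functions. This is a Dedekind domain with ${\rm Pic}\,O=\mC/\Lambda_\eta$. The Grothendieck group of finitely generated $O$-modules is $\mZ\oplus{\rm Pic}\,O$. The module $M_x$ of sections over $E'$ of the line bundle $\cM_x$ (see (\ref{Mx})) has class $(1,-x)$.

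Put $V_a=\bigoplus_jM_{q_j^a}$ and
\begin{equation}\label{K}
K^a=A(z;q^{a-1}+\eta_a,q^a)/\vth(z+\eta_a).
\end{equation}
By (\ref{minor}), $\det K^a$ has no zeros on $E'$, so $K^a:V_a\to V_{a-1}$ is an isomorphism. Therefore
$$
\tilde T=K^1u^1\cdots K^nu^n=T(z)\prod_a\frac{\vth(z)}{\vth(z+\eta_a)}
$$
is an automorphism of $V_0((s))$. By our assumption its characteristic polynomial has coefficients in $O[[s]]$. Its determinant is a unit of $O$.

Call an $O[[s]]$-submodule $M\subset V_a((s))$ a lattice if $s^kV_a[[s]]\subset M\subset s^{-k}V_a[[s]]$ for some $k$. For two lattices define an element of the Grothendieck group by
$$
[M:M']=[M/M'']-[M'/M''],
$$
where $M''$ is any lattice contained in both. It does not depend on $M''$, it is additive along chains of lattices, and it is preserved by $O((s))$-linear isomorphisms. (This is the usual construction of the boundary map from $K_1$ to $K_0$ \cite{Ba}.) Since $K^aV_a[[s]]=V_{a-1}[[s]]$, additivity gives
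\begin{equation}\label{ind}
\big[V_0[[s]]:\tilde TV_0[[s]]\big]=\sum_a\big[V_a[[s]]:u^aV_a[[s]]\big]=\sum_{a,j}m_j^a\,[M_{q_j^a}]
=\Big(0,-\sum_{a,j}m_j^aq_j^a\Big).
\end{equation}
On the other hand, by the Cayley-Hamilton theorem the lattice $M=\sum_{i=0}^{N-1}\tilde T^iV_0[[s]]$ is stable under $\tilde T$ and $\tilde T^{-1}$. Hence the left side of (\ref{ind}) equals
$$
\big[V_0[[s]]:M\big]+\big[\tilde TM:\tilde TV_0[[s]]\big]=0 .
$$
Thus $\sum m_j^aq_j^a\in\Lambda_\eta$, which contradicts (\ref{res}).
\end{proof}

\section{Spectral curves and level sets}

\subsection{Spectral curves}

Let $\mathcal S$ be the quotient of $\mC\times\mathbb P^1$ by $(z,w)\sim(z+1,w)\sim(z+\tau,e^{-2\pi\imath\eta}w)$. It is a ruled surface over $E$. For $h\in B$, the equation $F=0$, with $F$ given by (\ref{F}) at $P=h$, defines a curve $\Gamma=\Gamma_h\subset\mathcal S$ with a projection $\pi:\Gamma\to E$. The curve meets the sections $w=\infty$ and $w=0$ at the points
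$$
Q_0=(0,\infty),\qquad Q_a=(-N\eta_a,0),\quad a=1,\dots,n .
$$
Let $B^\circ$ be the set of $h$ for which the divisor $F=0$ is smooth, and let $X^\circ=P^{-1}(B^\circ)$. Since $n\geq2$, smoothness at $Q_0$ means $P_1(0)\neq0$. Then $z$ is a local coordinate at $Q_0$.

\begin{predl}\label{prcurve}
The set $B^\circ$ is Zariski open and dense. For $h\in B^\circ$ the curve $\Gamma$ is connected of genus $g=d+1$, and $\pi_*:H_1(\Gamma,\mZ)\to H_1(E,\mZ)$ is onto. The map
\begin{equation}\label{omd}
\delta\ \mapsto\ \om_\delta=(\delta\log w)\,dz=-\frac{\delta F}{w\,\p_wF}\,dz
\end{equation}
is an isomorphism from $T_hB$ onto the space of holomorphic differentials with $\pi_*\om=0$.
\end{predl}

\begin{proof}
For $n\geq2$ the elements of $\cV_n(\sigma)$ have no common zero. So our family has no base points outside the two sections, and by Bertini's theorem its generic member is smooth there. It is smooth on the sections if $P_1(0)\neq0$ and $P_{N-1}(-N\eta_a)\neq0$ for all $a$.

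Both sections have the same numerical class $C$, with $C^2=0$. The class of $\Gamma$ is $NC+nf$, where $f$ is a fibre. This class is ample \cite[V.2.20]{Ha}. By the Lefschetz theorem, $\Gamma$ is connected and $H_1(\Gamma,\mZ)$ maps onto $H_1(\mathcal S,\mZ)=H_1(E,\mZ)$. The form $dz\wedge dw/w$ shows that the canonical class is $-2C$. Adjunction gives $2g-2=2Nn-2n$.

Up to sign, $\om_\delta$ is the residue on $\Gamma$ of $(\delta F/F)\,dz\wedge dw/w$. This form has no other poles because $\delta P_0=\delta P_N=0$, so $\om_\delta$ is holomorphic. Its trace is $\delta\log(P_N/P_0)\,dz=0$. It is non-zero for $\delta\neq0$, because $\delta F$ has degree less than $N$ in $w$. Both spaces have dimension $d$.
\end{proof}

On a smooth curve, $w$ is a meromorphic section of $\pi^*\cM_\eta$ with divisor
\begin{equation}\label{divw}
(w)=Q_1+\dots+Q_n-nQ_0 .
\end{equation}

\subsection{Line bundles}

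For $a=0,\dots,n$ put $\cE_a=\bigoplus_j\cM_{q_j^a-\ve_a}$. Then $L^a$ is a meromorphic map $\cE_a\to\cE_{a-1}$, and $\cE_n=\cE_0\otimes\cM_{-\eta}$. Let $T^{(a)}=L^{a+1}\cdots L^nL^1\cdots L^a$.

\begin{predl}\label{prL}
At a point of $X^\circ$ there are line bundles $\cL_a$ of degree $g-1$ on $\Gamma$ with $\pi_*\cL_a=\cE_a$, on which $w$ acts as $T^{(a)}$. The meromorphic map $L^a:\cL_a\to\cL_{a-1}$ has divisor $Q_a-Q_0$. Hence
\begin{equation}\label{La}
\cL_a\cong\cL_0(aQ_0-Q_1-\dots-Q_a).
\end{equation}
\end{predl}

\begin{proof}
Meromorphic functions on $\Gamma$ act on meromorphic sections of $\cE_a$ through $w\mapsto T^{(a)}$. Given $z_0$, choose $w_0$ with $F(z_0,w_0)\neq0$. This is possible because $\Gamma$ is irreducible and so contains no fibre. Near $z_0$ the algebra $\pi_*\cO_\Gamma$ is generated by $(w_0-w)^{-1}$, which acts as
$$
\vth(z)^n\,{\rm adj}\big(w_0-T^{(a)}(z)\big)\big/F(z,w_0).
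$$
This matrix is holomorphic, since all minors of $T^{(a)}$ have poles of order at most $n$ at $z=0$. So $\cE_a$ is a torsion free $\pi_*\cO_\Gamma$-module of rank one, that is, the direct image of a line bundle. Its degree is $g-1$ because $\chi(\cE_a)=0$.

The matrix $L^a$ intertwines $T^{(a)}$ and $T^{(a-1)}$. It therefore defines a meromorphic map $\cL_a\to\cL_{a-1}$, whose divisor $D_a$ has degree zero. The degree of the polar part of $D_a$ is the length of $(L^a\cE_a+\cE_{a-1})/\cE_{a-1}$. This length is the rank of the residue of $L^a$, which is at most one. But $\sum_aD_a$ is the divisor (\ref{divw}). Hence each $D_a$ has the polar part $Q_0$, and its zero is one of $Q_1,\dots,Q_n$. The divisor of $\det L^a$ shows that this zero lies over $-N\eta_a$, so it is $Q_a$.
\end{proof}

The construction is holomorphic on $X^\circ$, and the class of $\cL_0$ is $\cG$-invariant. Since $\det\cE_0$ is trivial, this class lies in
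$$
\cP_h=\{\cL\in{\rm Pic}^{g-1}(\Gamma_h):\ \det\pi_*\cL\cong\cO_E\}.
$$
The set $\cP_h$ is a fibre of the norm map. By Proposition \ref{prcurve} it is connected, so it is a translate of the $d$-dimensional Prym variety of $\pi$.

\subsection{Reconstruction of the chain}

For any $\cL_0\in\cP_h$ define $\cL_a$ by (\ref{La}) and put
\begin{equation}\label{Sig}
\Sigma_a=\{\lambda\in E:\ H^0(\Gamma,\cL_a\otimes\pi^*\cM_{-\lambda})\neq0\}.
\end{equation}
This is the preimage of the theta divisor under a translate of $\pi^*$. It is either all of $E$ or the support of a divisor of degree $N$ \cite[Ch.~12]{BL}. If $\cL_0$ comes from a point of $X^\circ$, the projection formula gives
\begin{equation}\label{Sigq}
\Sigma_a=\{q_1^a-\ve_a,\dots,q_N^a-\ve_a\}.
\end{equation}
Let $\cP_h'\subset\cP_h$ be the Zariski open set on which every $\Sigma_a$ consists of $N$ distinct points and $\Sigma_{a-1}\cap\Sigma_a=\emptyset$. Let $X_h=P^{-1}(h)$, and let $X_h'\subset X_h$ be defined by (\ref{transv}).

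\begin{theor}\label{thprym}
For every $h\in B^\circ$, the map $\cL_0:X_h/\cG\to\cP_h$ is injective. It maps $X_h'/\cG$ onto $\cP_h'$, and $\cP_h'$ is dense in $\cP_h$.
\end{theor}

\begin{proof}
\emph{Injectivity.} Suppose two points of $X_h$, with Lax matrices $L^a$ and $\tilde L^a$, have isomorphic bundles $\cL_0$. By (\ref{Sigq}) we may apply an element of $\cG$ and assume that their coordinates $q$ coincide. The isomorphism gives an automorphism $G_0$ of $\cE_0$ that conjugates one monodromy matrix into the other. Define $G_a$ recursively by $\tilde L^aG_a=G_{a-1}L^a$. Then $G_n=G_0$.

The maps $L^a$ and $\tilde L^a$ have the same divisor on $\Gamma$, so $G_a$ is an automorphism of $\cE_a$. The summands of $\cE_a$ are pairwise non-isomorphic of degree zero, so $G_a$ is a constant diagonal matrix. Each of the residues of $L^a$ and $\tilde L^a$ is non-zero and has equal rows. This forces $G_{a-1}$ to be scalar. Hence $\tilde u^a=\zeta_au^a$ with $\prod_a\zeta_a=1$, and $\zeta_a^N=1$ because $\det u^a=\det\tilde u^a=1$.

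\emph{Surjectivity.} Let $\cL_0\in\cP_h'$. The bundle $\pi_*\cL_a$ has rank $N$ and degree zero, and exactly $N$ of its twists by line bundles of degree zero have sections. By Atiyah's classification \cite{At}, it is $\bigoplus_{\lambda\in\Sigma_a}\cM_\lambda$. Its determinant is $\cM_{-N\ve_a}$ by (\ref{La}). So we can write it as $\cE_a$ with $\sum_jq_j^a=0$. By (\ref{divw}), multiplication by $w$ identifies $\cL_0\otimes\pi^*\cM_{-\eta}$ with $\cL_n$, and we use this to take $q^n=q^0$.

The identity map on meromorphic sections gives matrices $L^a:\cE_a\to\cE_{a-1}$ whose product is multiplication by $w$. Since $\cL_a\subset\cL_{a-1}(Q_0)$, the only singularity of $L^a$ is a simple pole at $z=0$ with residue of rank at most one. Condition (\ref{transv}) holds, so
$$
L^a_{ij}=\alpha_i^a\,\beta_j^a\,\phi(z,q_i^{a-1}+\eta_a-q_j^a).
$$
All $\alpha_i^a$ and $\beta_j^a$ are non-zero because $\det L^a\not\equiv0$. Rescaling the summands of $\cE_{a-1}$ makes $\alpha_i^a=1$. Then $L^a$ has the form (\ref{L}) with an invertible diagonal matrix $u^a$. The norm of $w$ is $P_N/P_0$, so $\prod_a\det u^a=1$. Scalar rescalings of the $\cE_a$ now make every $\det u^a=1$. We have obtained a point of $X_h'$ with the given $\cL_0$.

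\emph{Density.} By Theorem \ref{thfin}, $X_h$ contains a point with non-resonant $q$. So $\cP_h'$ is non-empty, and $\cP_h$ is irreducible.
\end{proof}

\section{Action-angle variables and general solution}

\subsection{Separated variables}

The constant vector $e_1$ is a section of $\cE_0\otimes\cM_{-q_1^0}$, hence of the line bundle $\cL_0\otimes\pi^*\cM_{-q_1^0}$ of degree $d$. Let $\gamma_s=(z_s,w_s)$, $s=1,\dots,d$, be its zeros. For $z\neq0$ the fibre of $\cL_0$ at $(z,w)$ is the cokernel of $T(z)-w$. So the $\gamma_s$ are the points at which the first component of the left eigenvector of $T$ vanishes.

Choose cycles $\alpha_1,\dots,\alpha_d$ on $\Gamma$ whose periods are independent on the differentials with $\pi_*\om=0$. Let $\om_1',\dots,\om_d'$ be the dual basis of these differentials. Locally put
\begin{equation}\label{Iphi}
I_i=-c\oint_{\alpha_i}\log w\,dz,\qquad \varphi_i=\sum_{s=1}^d\int^{\gamma_s}\om_i' .
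\end{equation}
Here $\log w$ is a continuous branch along the contour. The $z$-projections of the contours and of the lower limits are kept fixed as $h$ varies.

\begin{theor}\label{thaa}
On a dense open subset of $X$,
\begin{equation}\label{darb}
\{z_s,z_t\}=\{w_s,w_t\}=0,\qquad c\{z_s,w_t\}=\delta_{st}w_s ,
\end{equation}
and $\{I_i,\varphi_j\}=\delta_{ij}$, $\{I_i,I_j\}=\{\varphi_i,\varphi_j\}=0$. The $I_i$ are local coordinates on $B^\circ$.
\end{theor}

\begin{proof}
The curve and the divisor $\sum\gamma_s$ determine $\cE_0\otimes\cM_{-q_1^0}$. Its determinant fixes $Nq_1^0$ modulo $\Lambda$, so only finitely many $\cL_0$ are possible. By Theorem \ref{thprym}, the map $(q,u)\mapsto(h,\sum\gamma_s)$ has countable fibres. It is a holomorphic map between manifolds of dimension $2d$, so it is open and generically locally biholomorphic. On a dense open set we may therefore assume that the $z_s$ are distinct and different from $0$ and $-N\eta_a$, that $\pi$ is unramified at the $\gamma_s$, and that $(h,z_1,\dots,z_d)$ are local coordinates.

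Let $\chi_s$ be a left eigenvector at $\gamma_s$, so that $\chi_se_1=0$. The space
$$
N_s=\{v:\ (T(z_s)-w_s)v\in\mC e_1\}
$$
has dimension two. Differentiate $\chi_s(T(z_s)-w_s)=0$ on $X$ and apply the result to $v\in N_s$. Since $(d\chi_s)e_1=0$,
\begin{equation}\label{cov}
\chi_s\,dT(z_s)\,v=(\chi_sv)\,dw_s-(\chi_sT'v)\,dz_s .
\end{equation}
Here $dT$ is taken at fixed $z$, and $T'=\p_zT(z_s)$.

The functionals $\chi_sv$ and $\chi_sT'v$ are independent on $N_s$. To see this, differentiate $\chi(T-w)=0$ along $\Gamma$. For $(T-w)v=\nu e_1$ we get $\chi(T'-w')v=-\nu\,\chi'e_1$. This functional is non-zero, because $\gamma_s$ is a simple zero. It vanishes on the right eigenvector, while $\chi_sv$ does not. So the covectors (\ref{cov}) span $dz_s$ and $dw_s$.

Their brackets are obtained by placing (\ref{TT}) between $\chi_s\otimes\chi_t$ and $v\otimes\tilde v$, where $v\in N_s$ and $\tilde v\in N_t$. The sum over $m$ contributes nothing, because $\chi_s[T,E_{mm}]v$ is a multiple of $\chi_sE_{mm}e_1=0$. Next, let $\rho$ be any weight preserving matrix. It maps $e_1\otimes\mC^N+\mC^N\otimes e_1$ to itself, and $\chi_s\otimes\chi_t$ vanishes on this subspace. Hence
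$$
(\chi_s\otimes\chi_t)\,[T(z_s)\otimes T(z_t),\rho]\,(v\otimes\tilde v)=0 .
$$
This proves (\ref{darb}) for $s\neq t$. For $s=t$ we let $z'\to z$ in (\ref{TT}). Only the pole of $r$ contributes, and it gives $(T'\otimes T-T\otimes T')\sigma$. By (\ref{cov}),
$$
c\,D\,\{z_s,w_s\}=w_sD,\qquad D=(\chi_sv)(\chi_sT'\tilde v)-(\chi_sT'v)(\chi_s\tilde v).
$$
For a basis $v,\tilde v$ of $N_s$ we have $D\neq0$, and (\ref{darb}) follows.

By (\ref{omd}), $\delta I_i=-c\oint_{\alpha_i}\om_\delta$. So the $I_i$ are local coordinates on $B^\circ$, and $-c\,\om_{\p/\p I_i}=\om_i'$. The function $S(z,I)=-c\sum_s\int^{\gamma_s}\log w\,dz$ generates a canonical transformation from the variables $(-c\log w_s,z_s)$ to $(I_i,\p S/\p I_i)$, and $\p S/\p I_i=\varphi_i$.
\end{proof}

\subsection{Solution in theta functions}

Let $\om=(\om_1,\dots,\om_g)$ be the normalized holomorphic differentials on $\Gamma$, and let $\Theta$ be its Riemann theta function. Define the constant vectors
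\begin{equation}\label{vec}
W=\frac{\pi_*\om}{dz}\,,\qquad V=\frac WN-\frac{\om}{dz}(Q_0),\qquad U_a=\sum_{b=1}^a\int_{Q_b}^{Q_0}\om\ -\ \ve_aW .
\end{equation}

\begin{theor}\label{thsol}
Consider any trajectory of the Hamiltonian (\ref{H}) in the dense open set $X^\circ$. There is $Z\in\mC^g$ such that, for every $a$, the coordinates $q_1^a(t),\dots,q_N^a(t)$ are modulo $\Lambda$ exactly the roots $\lambda$ of
\begin{equation}\label{sol}
\Theta\big(Z+tV+U_a+\lambda W\big)=0 .
\end{equation}
The same holds for the flow of any function $f$ of the integrals, with
$V_i=-\delta_if/c$, where $\delta_i\in T_hB$ is defined by $\om_{\delta_i}=\om_i-W_i\,dz/N$.
\end{theor}

\begin{proof}
By Theorem \ref{thaa}, along the flow of $f$ we have $\frac{d}{dt}\sum_s\int^{\gamma_s}\om_\delta=-\delta f/c$. The bundle $\cL_0$ differs from $\cO(\sum\gamma_s)$ by a pull-back from $E$, which does not contribute to the Abel sums of differentials with zero trace. The Abel sum of $dz$ is constant on $\cP_h$. So $\cL_0$ moves in the Jacobian with the constant velocity $V_i=-\delta_if/c$. This holds on a dense subset of $X^\circ$, and by continuity on all of it.

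Near $Q_0$ the equation $F=0$ gives $\vth(z)^nw=P_1(z)+O(z^n)$. Hence $(\om_\delta/dz)(Q_0)=\delta\log P_1(0)=\delta H/c$. For $f=H$ the velocity is therefore the vector $V$ of (\ref{vec}).

By Riemann's theorem, a line bundle of degree $g-1$ has a section if and only if $\Theta$ vanishes at its Abel image shifted by the vector of Riemann constants. The Abel image of $\pi^*\cM_{-\lambda}$ is $\lambda W$. Now (\ref{sol}) follows from (\ref{La}), (\ref{Sig}) and (\ref{Sigq}).
\end{proof}

Where (\ref{transv}) holds, the variables $u_j^a$ are recovered, up to roots of unity, from $\dot q_j^a+1/N=b_j^a/\sum_lb_l^a$.

The proof also shows that at every point of $X^\circ$ the Hamiltonian vector fields of the integrals map to a basis of the tangent space of $\cP_h$. Thus for $h\in B^\circ$ the level set $X_h$ is smooth, these fields span its tangent spaces, and $X_h\to\cP_h$ is locally biholomorphic.

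\section{Completeness of the integrals}

Let $\mathcal A$ be the algebra of $\cG$-invariant Laurent polynomials in $u$ whose coefficients are meromorphic functions of $q$. Let $\mathcal A_\hbar$ consist of the formal series $\sum_{m\geq0}\hbar^mf_m(q,\hat u)$ with $f_m\in\mathcal A$ and all shifts on the right. In products, shifted coefficients are expanded in Taylor series in $\hbar$. The group $\cG$ acts by permutations, translations of $q$ and constant rescalings of $u$. These are automorphisms of the algebra of difference operators, so $\mathcal A_\hbar$ is an algebra. It contains the $\hat P_k(z)$.

\begin{theor}\label{thmax}
For any $\eta_1,\dots,\eta_n$ the following statements hold.
\begin{enumerate}
\item If $f\in\mathcal A$ Poisson commutes with all $P_k(z)$, then $f$ is a polynomial in the $d$ integrals.
\item If $\hat f\in\mathcal A_\hbar$ commutes with all $\hat P_k(z)$, then $\hat f=\sum_m\hbar^mG_m(\hat P)$ with polynomials $G_m$.
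\end{enumerate}
\end{theor}

\begin{proof}
Let $Y\subset X$ be the polar set of the coefficients of $f$. It is a $\cG$-invariant analytic set defined by a condition on $q$. Fix a non-resonant $q_0$ outside it.

Let $h\in B^\circ$. The function $f$ is locally constant on $X_h'\setminus Y$. By Theorem \ref{thprym} it descends to a locally constant function on the complement of an analytic subset of $\cP_h'$. This subset is proper, because $X_h'$ contains a point with $q=q_0$ by Theorem \ref{thfin}. The complement is therefore connected, and $f$ takes a single value on $X_h'\setminus Y$.

In particular, the regular function $f(q_0,\cdot)$ on $\mU$ is constant on generic fibres of the finite map $P(q_0,\cdot)$. Its trace under this map is a polynomial on $B$. Let $G$ be this trace divided by the degree of the map. Then $f=G(h)$ on $X_h'\setminus Y$ for generic $h$. Hence $f=G(P)$ on an open subset of $X$, and so identically.

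For the second statement, the leading term $f_0$ of $\hat f$ Poisson commutes with the integrals, so $f_0=G_0(P)$. Then $(\hat f-G_0(\hat P))/\hbar$ lies in $\mathcal A_\hbar$, and by Theorem \ref{thq} it commutes with all $\hat P_k(z)$. Repeating this step gives the series.
\end{proof}

The second statement concerns formal $\hbar$. We make no claim of maximality for individual numerical values of $\hbar$.

\section{Elliptic Ruijsenaars-Toda and elliptic Toda chains}

\subsection{Elliptic Ruijsenaars-Toda chain}

Let $N=2$, $\bfq_a=q_1^a$ and $\bfp_a=2p_1^a$. By \cite{MZ}, the Hamiltonian $H/c$ with $c=-1/2$ gives the equations of Adler and Suris with arbitrary $\eta_a$. The generating function (\ref{Pk}) becomes
\begin{equation}\label{P2}
P_1(z)=\sum_{\sigma_1,\dots,\sigma_n=\pm1}\ \prod_{a=1}^n
\frac{\vth(z+\sigma_{a-1}\bfq_{a-1}-\sigma_a\bfq_a+\eta_a)\,\vth(\sigma_{a-1}\bfq_{a-1}+\sigma_a\bfq_a-\eta_a)}{\vth(2\sigma_a\bfq_a)}\,
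e^{\sigma_a\bfp_a/2c}.
\end{equation}
The spectral curve
$$
\vth(z)^nw^2-P_1(z)\,w+\prod_{a=1}^n\vth(z+2\eta_a)=0
$$
generically has genus $n+1$. Let $Q_0'$ be its second point over $z=0$, and put $V_\pm=\frac{\om}{dz}(Q_0)\pm\frac{\om}{dz}(Q_0')$. By Theorem \ref{thsol}, the general solution $\lambda=\pm\bfq_a(t)$ of the Adler-Suris equations is given by
\begin{equation}\label{sol2}
\Theta\big(Z+tV_-+U_a+\lambda V_+\big)=0 .
\end{equation}
In this case we can also compute the degree of the map in Theorem \ref{thfin}.

\begin{predl}
For $N=2$, non-resonant $q$ and any $h\in B$, the equation $P(q,u)=h$ has exactly $2^nn!$ solutions $u\in\mU$, counted with multiplicity.
\end{predl}

\begin{proof}
We have $n$ equations in $u_1^1,\dots,u_1^n$ with exponents in the cube $[-1,1]^n$, of volume $2^n$. By the Kushnirenko-Bernstein theorem \cite{Be}, it suffices to show that the truncation to any proper face has no solution in the torus.

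A face fixes $\sigma_a$ on a non-empty set of sites. Up to a non-zero factor, the truncation of (\ref{P2}) is a product over cyclically consecutive sites $a,a'$ of this set. Each factor is the $(\sigma_a,\sigma_{a'})$ entry of the isomorphism $K^{a+1}u^{a+1}\cdots K^{a'}:V_{a'}\to V_a$, see (\ref{K}). If such an entry vanishes identically in $z$, the other entry of its row has no zeros on $E'$. That entry is a section of $\cM_x$ with $x=\sigma_a\bfq_a+\sigma_{a'}\bfq_{a'}$, so $x\in\Lambda_\eta$. This contradicts (\ref{res}), also when $a'=a$.
\end{proof}

\subsection{Elliptic Toda chain and its higher rank version}

For $N=2$ and $\eta_a=0$ we have $Q_1=\dots=Q_n=Q_0'$, and (\ref{sol2}) is Krichever's solution \cite{Kr} of (\ref{HT}). Up to a constant factor, the quantum counterpart of $\exp H^{\rm eToda}$ is
$$
(-1)^n\hat P_1(0)=\prod_{a=1}^n\frac{\vth(\bfq_a-\bfq_{a-1})\vth(\bfq_a+\bfq_{a-1})}{\vth(2\bfq_a)}\
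\prod_{a=1}^n\Big(e^{\frac\hbar2\p_{\bfq_a}}-e^{-\frac\hbar2\p_{\bfq_a}}\Big).
$$
By Theorems \ref{thq} and \ref{thmax}, it is one of $n$ algebraically independent operators which generate a maximal commutative subalgebra of $\mathcal A_\hbar$.

None of our theorems restricts the $\eta_a$. Setting $\eta_a=0$ in (\ref{H}) therefore gives a completely integrable ${\rm GL}_N$ elliptic Toda chain for every $N$. Its spectral curves are
$$
w^N-t_1(z)w^{N-1}+\dots+(-1)^{N-1}t_{N-1}(z)\,w+(-1)^N=0,\qquad t_k=P_k/\vth^n .
$$
By Theorem \ref{thfin}, the $t_k$ range over all elliptic functions whose only singularity is a pole of order at most $n$ at $z=0$. The general solution is (\ref{sol}) with $U_a=a\int_{Q_1}^{Q_0}\om$.

\section{Appendix: elliptic functions}
\renewcommand{\theequation}{A.\arabic{equation}}

The odd Jacobi theta function $\vth(z)$ with ${\rm Im}\,\tau>0$ has simple zeros at the points of $\Lambda$. For integers $k,m$ it satisfies
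\begin{equation}\label{qp}
\vth(z+k+m\tau)=(-1)^{k+m}e^{-\pi\imath m^2\tau-2\pi\imath mz}\,\vth(z).
\end{equation}
We use the functions
\begin{equation}\label{wp}
\phi(z,x)=\frac{\vth'(0)\vth(z+x)}{\vth(z)\vth(x)}\,,\qquad E_1(z)=\frac{\vth'(z)}{\vth(z)}\,,\qquad
\wp(z)-\wp(x)=\frac{\vth'(0)^2\vth(x+z)\vth(x-z)}{\vth(z)^2\vth(x)^2}\,.
\end{equation}

Let $\cV_m(\sigma)$ be the space of entire functions with the same multipliers as $\prod_{l=1}^m\vth(v-x_l)$, where $\sum_lx_l=\sigma$. It has dimension $m$, and each of its elements is a multiple of such a product. For $F_1,\dots,F_m\in\cV_m(\sigma)$,
\begin{equation}\label{vand}
\det\big(F_s(v_t)\big)={\rm const}\cdot\vth\Big(\sigma-\sum_tv_t\Big)\prod_{s<t}\vth(v_s-v_t).
\end{equation}
The Frobenius determinant formula is
\begin{equation}\label{frob}
\det_{1\leq i,j\leq k}\frac{\vth(z+x_i-y_j)}{\vth(x_i-y_j)}
=\vth(z)^{k-1}\,\vth\Big(z+\sum_i(x_i-y_i)\Big)\,
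\frac{\prod_{i<j}\vth(x_i-x_j)\vth(y_j-y_i)}{\prod_{i,j}\vth(x_i-y_j)}\,.
\end{equation}

Finally, $\cM_x$ denotes the line bundle of degree zero on $E$ whose sections satisfy
\begin{equation}\label{Mx}
f(z+1)=f(z),\qquad f(z+\tau)=e^{-2\pi\imath x}f(z).
\end{equation}
It corresponds to the divisor $(-x)-(0)$, and it has a non-zero holomorphic section if and only if $x\in\Lambda$. For $x\notin\Lambda$, its sections with at most a simple pole at $z=0$ are the multiples of $\phi(z,x)$.

\end{document}
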